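\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\J}{\mathscr J}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathbf F}
\newcommand{\g}{\bar g}
\newcommand{\p}{\partial}
\newcommand{\dv}{\,d\mathrm{vol}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[Potentials of critical regularity]{Recovery of potentials of critical regularity in non-linear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the determination of $V$ and $h$ in the equation $(\Box_{\g}+V)u+hu^3=f$ from the local source to solution map on a globally hyperbolic manifold of dimension $1+n$. We prove that the map determines $h$ and $hV$ in the causal diamond at the scaling critical regularity of the potential: $L^{3/2}$ for $n=2$, $L^2$ for $n=3$, and $H^{(n-3)/2}$ for $n\ge4$. These exponents are optimal, since below them the map need not exist. For $n\le4$ the coefficient $h$ is only bounded and measurable, and for $n=3$ the metric need only be $C^{1,1}$. The proof uses waves that focus at a point, and an average over that point.
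\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Kurylev, Lassas and Uhlmann \cite{KLU} discovered that non-linearity can make a hyperbolic inverse problem easier. Waves sent from a small set interact far away from it, and the interaction radiates back. Their method of higher order linearization was applied to coefficients of non-linear terms in \cite{LUW} and to connections in \cite{CLOP}. Feizmohammadi and Oksanen \cite{FO} used it to prove that local measurements for $(\Box_{\g}+V)u+u^3=f$, on a smooth globally hyperbolic manifold, determine a smooth potential $V$ in the causal diamond.

A potential changes a wave of frequency $\tau$ only by a relative amount $\tau^{-1}$. It is therefore read off in \cite{FO} from the second term of an asymptotic expansion, and the construction of this expansion consumes many derivatives of the coefficients. Our main result (Theorem \ref{main} below) replaces smoothness by scaling critical regularity, in every dimension $n\ge2$ and with no further geometric assumption. It also allows an unknown rough coefficient $h$ in the cubic term. In the physical dimension $1+3$ it is enough that
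\[
\g\in C^{1,1},\qquad V\in L^2,\qquad h\in L^\infty
\]
locally (Theorem \ref{rough}). As in \cite{FO}, the metric is known. The exponents for $V$ are optimal in the sense that below them the direct problem loses uniqueness, even among small solutions (Proposition \ref{sharp}).

In place of Gaussian beams we use exact solutions of the equation without potential that focus at a point $y$ on the scale $\tau^{-1}$. For a particular $y$, a singular potential may scatter such a wave strongly. But waves with different foci are almost orthogonal, so the mean square of the scattered wave over $y$ is controlled by a Hilbert--Schmidt norm. This gives a two-term expansion of the data that holds in measure with respect to $y$.

Several ideas are borrowed. Averaging over a parameter to handle rough coefficients was used by Haberman and Tataru \cite{HT} in the Calder\'on problem. Concentrating solutions are used in \cite{HKV,KMV} to recover non-linearities from scattering data. The integral identity, the choice of broken null geodesics, and the degenerating quadruple of covectors that isolates one ray are adapted from \cite{KLU,CLOP,FO}.

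The closest later results are due to Chen, Lu and Zhang. They prove H\"older stability for smooth $V$ and $h$ in Minkowski space \cite{CLZ1}, and they recover non-linearities that are smooth in $x$ and analytic in $u$, including the linear term, in the absence of cut points \cite{CLZ2}. See also \cite{FLO,HUZ,LLPT} for other types of data. Unbounded coefficients have been recovered from boundary measurements in Euclidean geometry, by Hu and Kian \cite{HK} for the linear equation, and by Anttila and Tyni \cite{AT} for power type non-linearities. We are not aware of an earlier result for the present problem that covers all continuous potentials, even in Minkowski space.

\section{The case of Minkowski geometry}\label{mink}

Let $n\ge2$, $x=(t,x')\in\R^{1+n}$ and $\Box=\p_t^2-\Delta$. Measurements are made in $\mho=(0,T)\times\mathcal O$, where $\mathcal O$ is bounded and open. We write $\J_+$ and $\J_-$ for the causal future and past, and $\D=\J_+(\mho)\cap\J_-(\mho)$ for the causal diamond. Consider the problem
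\begin{equation}\label{eq}
\Box u+Vu+hu^3=f\quad\text{for }t<T,\qquad \supp u\subset\J_+(\overline\mho).
\end{equation}
Functions may be complex valued. In a mixed norm such as $L^aH^s$, the first space refers to $t$ and the second to $x'$. Put $k=\max(0,(n-4)/2)$.

\begin{definition}\label{adm}
The pair $(V,h)$ is admissible if, locally, $V\in L^{(n+1)/2}$ and $h\in L^\infty W^{\lceil k\rceil,\infty}$, and when $n\ge4$ also $V\in L^2W^{k,2n/(n-1)}$.
\end{definition}

Both conditions on $V$ are critical for the scaling $V\mapsto\rho^2V(\rho\,\cdot)$. By Sobolev embedding, they hold for every $V\in H^{(n-3)/2}_{\rm loc}(\R^{1+n})$ when $n\ge3$. For $n\le4$, the condition on $h$ is local boundedness.

A solution of \eqref{eq} is a distributional solution that belongs to $L^6$ if $n=2$, and to $L^{n+1}$ if $n\ge3$. Let $\mathscr C$ be a sufficiently small ball about zero in $C_c^\infty(\mho)$, for the $C^\kappa$ norm with any fixed integer $\kappa\ge k$. By Lemma \ref{direct} below, there is a unique solution for each $f\in\mathscr C$, and we set $L_{V,h}f=u|_\mho$.

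\begin{theorem}\label{flat}
If $(V_1,h_1)$ and $(V_2,h_2)$ are admissible and $L_{V_1,h_1}=L_{V_2,h_2}$ on $\mathscr C$, then $h_1=h_2$ and $h_1V_1=h_2V_2$ almost everywhere in $\D$.
\end{theorem}

\begin{proposition}\label{sharp}
Let $p\in\D$ and $h=1$. There is a real potential $V$, belonging to $L^b_{\rm loc}$ for all $b<(n+1)/2$ and to $H^s_{\rm loc}$ for all $s<(n-3)/2$, such that \eqref{eq} with $f=0$ has continuous solutions of arbitrarily small supremum norm that do not vanish identically in $\mho$.
\end{proposition}

Theorem \ref{flat} is a special case of Theorem \ref{main}. In this section we prove Proposition \ref{sharp}, and then study the interaction of four free waves. The general problem will be reduced to this interaction by magnifying a neighbourhood of the focus.

\subsection{Optimality of the exponents}

\begin{proof}[Proof of Proposition \ref{sharp}]
Translate $p$ to the origin. Let $m$ be a large integer and $\ell=m+(n-1)/2$. Put $\varphi=t^{-\ell}(t^2-|x'|^2)^m$ in the cone $|x'|<t$, and $\varphi=0$ elsewhere. Then $\varphi\in C^2$, and the identity $\Box(t^2-|x'|^2)^m=4m\ell(t^2-|x'|^2)^{m-1}$ gives
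\[
\Box\varphi=\ell(\ell+1)t^{-2}\varphi .
\]
Take a real $\theta\in C_c^\infty(\R^n)$ equal to $1$ on the unit ball. Let $V=-\ell(\ell+1)t^{-2}\theta(x'/t)$ for $t>0$, and $V=0$ otherwise. This function is homogeneous of degree $-2$ and smooth away from the origin, so it has the stated regularity.

The function $u=\epsilon\varphi+w$ is a solution if $w$ is supported in the closed cone and
\[
w(t)=\int_0^t\frac{\sin((t-s)|D|)}{|D|}\Big(\ell(\ell+1)s^{-2}w-(\epsilon\varphi+w)^3\Big)(s)\,ds.
\]
Use the norm $\sup_{0<t\le T}t^{-2\ell}\|w(t)\|_{H^n}$. The multiplier is bounded by $t-s$, so the linear term has norm at most $\ell(\ell+1)/(2\ell(2\ell-1))\le1/2$. Moreover $H^n$ is an algebra, $\|\varphi(t)\|_{H^n}\lesssim t^{m-2n}$, and $3(m-2n)\ge2\ell$ for large $m$. The contraction principle gives a solution $w=O(\epsilon^3)$. Since the open cone meets $\mho$, we have $u|_\mho\ne0$ for small $\epsilon\ne0$.
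\end{proof}

\subsection{Interaction of four free waves}\label{four}

Write $\langle\xi,\xi\rangle=-\xi_0^2+|\xi'|^2$. Let $\N$ be the cone of non-zero null covectors, with the measure $d\lambda=\delta(\langle\xi,\xi\rangle)d\xi$. A \emph{profile} is a function $F$ on $\R^{1+n}$ with $\hat F\in C_c^\infty(\{\xi'\ne0\})$. For $m\in L^1_{\rm loc}(\N)$ put
\[
U[F,m](X)=\frac{-i}{(2\pi)^n}\int_\N e^{iX\cdot\xi}\sgn(\xi_0)\,m(\xi)\hat F(\xi)\,d\lambda .
\]
The function $U[F]=U[F,1]$ is the retarded minus the advanced solution of $\Box u=F$.

Let $\Sigma^+$ and $\Sigma^-$ be disjoint open subsets of $\R^{1+n}\setminus0$ that meet $\N$. Assume that they are double cones, that is, invariant under multiplication by $\R\setminus0$. A quadruple of profiles $\F=(F_0,\dots,F_3)$ is \emph{adapted} if $\supp\hat F_0\subset\Sigma^+$, $\supp\hat F_j\subset\Sigma^-$ for $j=1,2,3$, and covectors from two different supports are never parallel.

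Addition is a submersion on non-parallel pairs in $\N\times\N$. Hence the Fourier transform of $U[F_j]U[F_l]$ is in $C_c^\infty$ for $j\ne l$, and we may define
\[
\Q(\F)=\int\prod_{l=0}^3U[F_l]\,dX,\qquad
\Q_j(\F,m)=\int U[F_j,m]\prod_{l\ne j}U[F_l]\,dX .
\]
Estimating the first factor in $L^\infty$ gives
\begin{equation}\label{Qbound}
|\Q_j(\F,m)|\lesssim\int_\N|m\hat F_j|\,d\lambda .
\end{equation}

\begin{lemma}\label{res}
\textup{(i)} There is an adapted $\F$ with $\Q(\F)\ne0$.

\textup{(ii)} Let $m_0,\dots,m_3\in L^1_{\rm loc}(\N)$ be positively homogeneous of degree $-1$. If $\sum_j\Q_j(\F,m_j)=0$ for all adapted $\F$, then $m_0=0$ almost everywhere in $\N\cap\Sigma^+$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the manifold of quadruples $(\xi^{(0)},\dots,\xi^{(3)})$ of pairwise non-parallel null covectors with sum zero. By Fourier inversion there is a smooth positive density $\nu$ on $\mathcal R$ such that, for continuous $m$,
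\begin{equation}\label{Qfour}
\Q_j(\F,m)=\int_{\mathcal R}m(\xi^{(j)})\prod_{l=0}^3\sgn(\xi_0^{(l)})\hat F_l(\xi^{(l)})\,d\nu .
\end{equation}
Given $\xi\in\N\cap\Sigma^+$, choose $\eta\in\N\cap\Sigma^-$ with $\langle\xi,\eta\rangle<0$. As $n\ge2$, there is $e$ orthogonal to both with $\langle e,e\rangle=-2\langle\xi,\eta\rangle$. The covectors $\eta_\pm=\eta\pm\epsilon e+\epsilon^2\xi$ are null, and they lie in $\Sigma^-$ for small $\epsilon>0$. Moreover
\[
(2\epsilon^2\xi,\ 2\eta,\ -\eta_+,\ -\eta_-)\in\mathcal R .
\]
Taking non-negative bump functions $\hat F_l$ at these four covectors proves (i).

If the $m_j$ are continuous, we shrink the bumps in \eqref{Qfour} and obtain
\[
(2\epsilon^2)^{-1}m_0(\xi)+m_1(2\eta)+m_2(-\eta_+)+m_3(-\eta_-)=0 .
\]
Letting $\epsilon\to0$ gives $m_0(\xi)=0$. In general, replace $m_j$ by $\int_{SO(n)}m_j(\xi_0,R\xi')\theta(R)\,dR$, where $\theta$ is a continuous approximate identity. These functions are continuous. By rotation invariance, they satisfy the hypothesis for slightly smaller double cones, so the first one vanishes in the smaller cone. It converges to $m_0$ in $L^1_{\rm loc}$, and (ii) follows.
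\end{proof}

\section{The case of globally hyperbolic Lorentzian geometries}

Let $(\mathcal M,\g)$ be a smooth globally hyperbolic manifold of dimension $1+n$, $n\ge2$. We fix a splitting
\begin{equation}\label{split}
\mathcal M=\R\times M,\qquad \g=-\beta(t,x')\,dt^2+g(t,x'),
\end{equation}
whose time slices are Cauchy hypersurfaces. Let $\mho=(0,T)\times\mathcal O$ with $\mathcal O\subset M$ open and relatively compact. Replace $\Box$ in \eqref{eq} by $P=\Box_{\g}=-\mathrm{div}_{\g}\nabla^{\g}$. Admissible pairs, solutions, $\D$, $\mathscr C$ and $L_{V,h}$ are then defined as in Section \ref{mink}.

\begin{theorem}\label{main}
If $(V_1,h_1)$ and $(V_2,h_2)$ are admissible and $L_{V_1,h_1}=L_{V_2,h_2}$ on $\mathscr C$, then
\[
h_1=h_2\quad\text{and}\quad h_1V_1=h_2V_2\quad\text{almost everywhere in }\D.
\]
In particular, $L_{V,1}$ determines $V$ in $\D$ within the class $L^{3/2}_{\rm loc}$ if $n=2$, and within $H^{(n-3)/2}_{\rm loc}$ if $n\ge3$.
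\end{theorem}

\begin{theorem}\label{rough}
For $n=3$, Theorem \ref{main} remains true if $\beta$ and $g$ in \eqref{split} are only locally $C^{1,1}$.
\end{theorem}

The main theorem of \cite{FO} is the case $h_j=1$, $V_j\in C^\infty$ of Theorem \ref{main}. For $n\ge4$ we use the additional condition in Definition \ref{adm} already to solve the direct problem, and we make no claim about general $V\in L^{(n+1)/2}$ in those dimensions.

We treat the direct problem next. Focusing waves are studied in Section \ref{focus}, and the two theorems are proved in Sections \ref{proofmain} and \ref{proofrough}.

\subsection{The direct problem}

The set $\J_+(\overline\mho)\cap\{t\le T\}$ is compact. Modifying the manifold and the coefficients away from it changes neither $L_{V,h}$ nor $\D$. By doubling a large compact domain, we may thus assume that $M$ is closed. Put $Q=[0,T]\times M$.

Let $G^+F$ and $G^-F$ solve $Pu=F$ in $Q$, with zero Cauchy data at $t=0$ and at $t=T$ respectively. These operators are mutual transposes for the volume form of $\g$. Write $\|u\|_{E^s}=\|u\|_{L^\infty H^s}+\|\p_tu\|_{L^\infty H^{s-1}}$. The energy and Strichartz estimates \cite{MSS,Ta} state that
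\begin{equation}\label{str}
\|G^\pm F\|_{E^s}+\|G^\pm F\|_{L^aW^{s-n/2+n/b+1/a,\,b}}\lesssim\|F\|_{L^1H^{s-1}}
\end{equation}
for $s\in\R$, $2\le a\le\infty$, $2\le b<\infty$ and $2/a+(n-1)/b\le(n-1)/2$. With $q_0=2(n+1)/(n-1)$, duality and the Christ--Kiselev lemma give the boundedness of
\begin{equation}\label{str2}
G^\pm:L^{q_0'}+L^1H^{-1/2}\to L^{q_0}\cap L^\infty H^{1/2}.
\end{equation}
From now on,
\[
q=6\ \text{ if }n=2,\qquad q=4\ \text{ if }n\ge3,\qquad \sigma=\frac n2-\frac{n+1}q .
\]

\begin{lemma}\label{direct}
Let $(V,h)$ be admissible.

\textup{(i)} The operator $P+V$ has solution operators $G_V^\pm$ that are mutual transposes, have the mapping property \eqref{str2}, and satisfy $\supp G_V^\pm F\subset\J_\pm(\supp F)$. Moreover
\begin{gather}
G^\pm-G_V^\pm=G_V^\pm VG^\pm=G^\pm VG_V^\pm,\label{resolv}\\
\|G_V^\pm F\|_{L^q}\lesssim\|F\|_{L^1H^{\sigma-1}}.\label{strV}
\end{gather}

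\textup{(ii)} The map $L_{V,h}$ is well defined. For all $f_0,\dots,f_3\in L^1H^{\sigma-1}$ with compact support in $\mho$, it determines
\begin{equation}\label{form}
\int_Qh\,(G_V^-f_0)(G_V^+f_1)(G_V^+f_2)(G_V^+f_3)\dv .
\end{equation}
\end{lemma}

\begin{proof}
(i) We have $\|Vu\|_{L^{q_0'}}\le\|V\|_{L^{(n+1)/2}}\|u\|_{L^{q_0}}$. Divide $[0,T]$ into finitely many intervals on which the norm of $V$ is small. With respect to this division, $VG^\pm$ is triangular on $L^{q_0'}+L^1H^{-1/2}$, with small diagonal blocks. Hence $1+VG^\pm$ is inverted by its Neumann series, and we put $G_V^\pm=G^\pm(1+VG^\pm)^{-1}$. This proves all the claims except \eqref{strV} for $n\ge4$. It also shows that solutions in $L^{q_0}$ are unique for any potential in $L^{(n+1)/2}$.

For $n\ge4$, \eqref{str} shows that $G^\pm$ maps $L^1H^k$ to
\[
S=L^2W^{k,2n/(n-3)}\cap L^\infty H^{k+1}\cap L^{n+1}.
\]
We have the embeddings $W^{k,2n/(n-3)}\subset L^{2n}$, $W^{k,2n/(n-1)}\subset L^{2n/3}$ and $H^{k+1}\subset W^{k,2n/(n-2)}$. With the fractional Leibniz rule they give
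\[
\|Vu\|_{L^1H^k}\lesssim\|V\|_{L^2W^{k,2n/(n-1)}}\|u\|_S,\qquad
\|hu_1u_2u_3\|_{L^1H^k}\lesssim\prod_j\|u_j\|_S .
\]
The triangular argument now gives $G_V^\pm:L^1H^k\to S$. Interpolation between $L^1H^{-1/2}\to L^{q_0}$ and $L^1H^k\to L^{n+1}$ yields \eqref{strV}.

(ii) The trilinear map $(F_1,F_2,F_3)\mapsto h\prod G_V^+F_j$ is bounded on $L^{q_0'}$ if $n\le3$, and on $L^1H^k$ if $n\ge4$. For small $f$ we solve $F=f-h(G_V^+F)^3$ by contraction and put $u=G_V^+F$. The difference of two solutions $u,\tilde u$ solves a linear equation with potential $V+h(u^2+u\tilde u+\tilde u^2)\in L^{(n+1)/2}$, so it vanishes. Finally,
\[
L_{V,h}(\epsilon f)=\big(\epsilon G_V^+f-\epsilon^3G_V^+(h(G_V^+f)^3)\big)|_\mho+O(\epsilon^5).
\]
Pair the cubic term with $f_0$, polarize in $f$, and extend by continuity using \eqref{strV}. By multilinearity, real sources suffice.
\end{proof}

\section{Focusing waves}\label{focus}

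\subsection{Construction}

Fix $p\in(0,T)\times M$ and product coordinates near $p$, in which $d\mathrm{vol}=\omega\,dx$. Let $B=I\times B'$ be a small coordinate box about $p$, with points $y=(y^0,y')$. Let $\chi$ be a cut-off supported in the chart and in the interior of $Q$, with $\chi=1$ near $\overline B$. We write $|x-y|$ for a distance on $Q$ that is the coordinate distance near $\overline B$.

Let $\wp(x,\xi)=\g^{jl}(x)\xi_j\xi_l$, and let $\Phi_s$ be the Hamilton flow of $\wp/2$. The projection of $\Phi_s(y,\xi)$ is the geodesic $\gamma_{y,\xi}(s)$ with initial velocity $\xi^\sharp$. After a linear change of variables, Section \ref{four} applies to the constant metric $\g(y)$. We mark the corresponding objects by $y$, as in $\N_y$, $\lambda_y$, $U_y$, $\Q^y$, $P_y$ and $G_y^\pm$.

For a profile $F$, $y\in\overline B$ and $\tau\ge1$, define the \emph{focusing wave} $w$ by
\[
F_{\tau,y}(x)=\tau^2\chi(x)F(\tau(x-y)),\qquad w=(G^+-G^-)F_{\tau,y}.
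\]
Thus $Pw=0$. We call a family $u=u_{\tau,y}$ \emph{regular} if for each $s$
\begin{equation}\label{reg}
\|u_{\tau,y}\|_{E^s}\lesssim\tau^{s-n/2},\qquad
\Big\|\int_{B'}c(y')u_{\tau,y}\,dy'\Big\|_{E^s}\lesssim\tau^{s-n}\|c\|_{L^2(B')},
\end{equation}
uniformly in $y$ and $y^0$ respectively. The second bound expresses almost orthogonality.

By Plancherel's theorem, $F_{\tau,y}$ satisfies \eqref{reg} with $L^1H^{s-1}$ in place of $E^s$; for the second bound, note that the integral is a convolution in $x'$, multiplied by $\chi$. Hence $G^\pm F_{\tau,y}$ is regular. If $u$ is regular and $W$ is smooth, then $\tau G^\pm(Wu)$ is regular. The energy estimate also gives
\begin{equation}\label{side}
\|G^\pm F_{\tau,y}(t)\|_{L^2}+\tau^{-1}\|\p G^\pm F_{\tau,y}(t)\|_{L^2}
\lesssim\tau^{-n/2}\langle\tau(t-y^0)\rangle^{-2},\quad \pm(t-y^0)\le0 .
\end{equation}
Here $\p$ is the space-time gradient and $\langle a\rangle=(1+|a|^2)^{1/2}$.

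Put $N=2$ if $n=3$, and $N=n+1$ otherwise. The \emph{blow-up} of a family $u$ is the function $X\mapsto(\chi u)(y+X/\tau)$. If $u$ is regular, its blow-up is bounded in $L^\infty H^N$, with time derivative bounded in $L^\infty L^2$. In particular it is bounded and equicontinuous. For fixed $y$, every limit of the blow-ups of $G^\pm F_{\tau,y}$ solves $P_yu=F$, and \eqref{side} identifies this solution. Thus
\begin{equation}\label{blow}
(G^\pm F_{\tau,y})(y+X/\tau)\to G_y^\pm F(X)\quad\text{locally uniformly as }\tau\to\infty.
\end{equation}

\subsection{Transport along null geodesics}

For a function $W$ on $Q$, extended by zero, and $\xi\in\N_y$, put
\[
\X^\pm W(y,\xi)=\int_{\pm s\xi_0\le0}W(\gamma_{y,\xi}(s))\,ds .
\]
These are the integrals over the future and the past half of the geodesic. They are positively homogeneous of degree $-1$ in $\xi$. The flow preserves $d\lambda_y\,dy$, so for compact $S\subset\R^{1+n}\setminus0$
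\begin{equation}\label{liou}
\int_B\int_{\N_y\cap S}\X^\pm|W|\,d\lambda_y\,dy\lesssim\|W\|_{L^1(Q)}.
\end{equation}

The next lemma is a standard type of argument with semiclassical measures, cf.\ \cite{Bu} and \cite[Chapter 5]{Zw}. We give a proof that uses only $\g\in C^{1,1}$.

\begin{lemma}\label{energy}
For $y\in B$, $W\in C(Q)$ and profiles $F,F'$,
\[
\lim_{\tau\to\infty}\tau^n\int_QW\,G^\pm F_{\tau,y}\,\overline{G^\pm F'_{\tau,y}}\dv
=\frac{\omega(y)}{2(2\pi)^n}\int_{\N_y}(\X^\pm W)\,\hat F\,\overline{\hat F'}\,d\lambda_y .
\]
\end{lemma}

\begin{proof}
By polarization and time reversal, we may take $F'=F$ and the upper sign. Let $u=\tau^{n/2}G^+F_{\tau,y}$. By \eqref{reg} and the equation, $\tau^{-j}\p^ju$ is bounded in $L^2(Q)$ for $j\le2$. Pass to a subsequence with a semiclassical measure $\mu$ over the interior of $Q$. This means that $(Au,u)\to\int b\,d\mu$ whenever $b\in C_c^\infty$ is supported over a chart and $A$ is $b(x,D/\tau)$, cut off to that chart.

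Since $\tau^{-2}Pu\to0$ in $L^2$, the measure is carried by $\{\wp=0\}$. It has no mass at $\xi=0$, by \eqref{reg} with $s=-1$. It vanishes for $t<y^0$, by \eqref{side}.

For $a\in C^{1,1}$, Taylor's formula and Schur's test applied to the kernel of $A$ give
\[
[a,A]=i\tau^{-1}(\p_xa\cdot\p_\xi b)(x,D/\tau)+O(\tau^{-2})\quad\text{on }L^2.
\]
For Lipschitz $a$ they give $[a,A]=O(\tau^{-1})$. Applying this to the coefficients of $P$, we get
\begin{equation}\label{comm}
\int\{\wp,b\}\,d\mu=\lim\frac i\tau([P,A]u,u)=\lim\frac i\tau\big((Au,Pu)-(APu,u)\big).
\end{equation}
The blow-ups of $\tau^{-2}AF_{\tau,y}$ and $\tau^{-2}A^*F_{\tau,y}$ converge in $L^1L^2$ to $b(y,D)F$ and $\bar b(y,D)F$. By \eqref{blow}, the limit in \eqref{comm} therefore equals
\[
i\omega(y)\big(b(y,D)(G_y^+-G_y^-)F,F\big)=\frac{\omega(y)}{(2\pi)^n}\int_{\N_y}\sgn(\xi_0)\,b(y,\xi)|\hat F|^2\,d\lambda_y .
\]
The same value of $\int\{\wp,b\}\,d\mu_0$ is obtained for the measure $\mu_0$ defined by
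\begin{equation}\label{mu}
\int b\,d\mu_0=\frac{\omega(y)}{2(2\pi)^n}\int_{\N_y}|\hat F(\xi)|^2\int_{s\xi_0\le0}b(\Phi_s(y,\xi))\,ds\,d\lambda_y .
\end{equation}
The Hamilton field is locally Lipschitz, so uniqueness for the continuity equation \cite[Proposition 8.1.7]{AGS} shows that $\mu-\mu_0$ is invariant under the flow. Every null geodesic enters $\{t<y^0\}$, where $\mu-\mu_0$ vanishes. Hence $\mu=\mu_0$. By \eqref{reg}, no mass escapes to infinite frequency or to $t=0,T$, and the claim follows.
\end{proof}

\subsection{Decay away from the rays}

Let $\Gamma_y(F)$ be the union of the geodesics $\gamma_{y,\xi}$ with $\xi\in\N_y\cap\supp\hat F$. The following lemma uses the smoothness of $\g$.

\begin{lemma}\label{decay}
Let $w,w'$ be the focusing waves with profiles $F,F'$.

\textup{(i)} We have $w=O(\tau^{-\infty})$ with all derivatives, locally uniformly in the set of $(x,y)\in Q\times\overline B$ with $x\notin\Gamma_y(F)$.

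\textup{(ii)} Suppose that no covector in $\supp\hat F$ is parallel to one in $\supp\hat F'$. Then there is $\delta>0$ such that $ww'(x)=O(\langle\tau|x-y|\rangle^{-\infty})$ for $|x-y|\le\delta$, uniformly in $y\in\overline B$.
\end{lemma}

\begin{proof}
By \cite[Theorem 6.5.3]{DH}, $G^+-G^-$ is a Fourier integral operator of order $-3/2$, whose canonical relation consists of the pairs of null covectors on the same bicharacteristic. The family $F_{\tau,y}$ is $O(\tau^{-\infty})$ microlocally away from $\{y\}\times\tau\supp\hat F$. This gives (i).

Near $(p,p)$ the kernel is, up to a smooth function, a sum of two integrals
\[
\int_{\R^n}e^{i(\phi(x,\eta)-\phi(z,\eta))}a(x,z,\eta)\,d\eta.
\]
Here $a$ has order $-1$, and $\eta\mapsto d_x\phi(x,\eta)$ is a homogeneous parametrization of one half of $\N_x$. Substitute $z=y+Z/\tau$ and replace $\eta$ by $\tau\eta$. Up to $O(\tau^{-\infty})$, $w$ becomes a sum of two integrals
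\[
\int e^{i\tau(\phi(x,\eta)-\phi(y,\eta))}a_\tau(x,y,\eta)\,d\eta .
\]
By non-stationary phase in $z$, we may assume that $\xi=d_y\phi(y,\eta)$ lies in a prescribed small neighbourhood of $\supp\hat F$ on the support of $a_\tau$. All $\eta$-derivatives of $a_\tau$ are bounded, because $F$ is a Schwartz function.

All $\eta$-derivatives of $\phi(x,\eta)-\phi(y,\eta)$ are $O(|x-y|)$, and its $\eta$-gradient is
\[
\p_\eta d_y\phi\cdot(x-y)+O(|x-y|^2).
\]
The kernel of the linear term is the annihilator of $T_\xi\N_y$, which is $\R\xi^\sharp$. Integration by parts gives $w(x)=O(\langle\tau|x-y|\rangle^{-\infty})$ when $x-y$ is small and its angle with all these lines is bounded below. At each $x$ close to $y$ this applies to one of the two waves, and the other is bounded.
\end{proof}

\subsection{Averaging over the focus}

Let $\Delta$ be the Laplacian of a fixed smooth metric on $M$, and put $\Lambda=(1-\Delta)^{1/2}$ and $\Lambda_\tau=(1-\tau^{-2}\Delta)^{1/2}$. We write $\mathfrak S^2$ for the Hilbert--Schmidt class and $\mathfrak S^1$ for the trace class.

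\begin{lemma}\label{schatten}
Let $W$ be a function on $M$. If $n\ge3$, then
\begin{equation}\label{hs3}
\|\Lambda^{\sigma-1}W\Lambda_\tau^{-N}\|_{\mathfrak S^2}\lesssim\tau^{n/2+\sigma-1}\|W\|_{H^{(\sigma-1)_+}}.
\end{equation}
If $n=2$ and $\|W\|_{L^{3/2}}\le1$, then
\begin{equation}\label{hs2}
\|\Lambda^{-1/2}W\Lambda_\tau^{-N}\|_{\mathfrak S^2}\lesssim\tau^{5/6},\quad
\|\Lambda^{-1}W\Lambda^{-1/2}\|_{\mathfrak S^2}\lesssim1,\quad
\|\Lambda^{-1}W\Lambda_\tau^{-N}\|_{\mathfrak S^1}\lesssim\tau .
\end{equation}
\end{lemma}

\begin{proof}
A partition of unity reduces the Hilbert--Schmidt bounds to $\R^n$. There the squared norm of $\Lambda^sW\Lambda_\tau^{-N}$ is a constant times the integral of $|\hat W(\zeta)|^2$ against
\[
\int\langle\zeta+\eta\rangle^{2s}\langle\eta/\tau\rangle^{-2N}d\eta\lesssim\tau^n(\tau+|\zeta|)^{2s}.
\]
This inequality holds for $s>-n/2$ and $2N>n+2s_+$, as is seen by splitting the integral at $|\zeta+\eta|=(\tau+|\zeta|)/2$. It gives \eqref{hs3}. For $n=2$, use $(\tau+|\zeta|)^{-1}\le\tau^{-1/3}\langle\zeta\rangle^{-2/3}$ and $L^{3/2}\subset H^{-1/3}$ to get the first bound in \eqref{hs2}. The second follows in the same way from $\int\langle\zeta+\eta\rangle^{-2}\langle\eta\rangle^{-1}d\eta\lesssim\langle\zeta\rangle^{-2/3}$.

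For the third, let $\Pi_\mu=1_{[\mu,2\mu)}(\Lambda)$ with $\mu\ge1$ dyadic. By the local Weyl bound, the kernels of $\Pi_\mu$ and $\Lambda_\tau^{-N}$ are $O(\mu^2)$ and $O(\tau^2)$ on the diagonal. Splitting $W$ into two factors of modulus $|W|^{1/2}$ gives the first bound below. Placing $\Pi_\mu$ or $\Lambda_\tau^{-N}$ in $\mathfrak S^1$ gives the second:
\[
\|\Lambda^{-1}\Pi_\mu W\Lambda_\tau^{-N}\|_{\mathfrak S^1}\lesssim
\begin{cases}\tau\|W\|_{L^1},\\ \tau\min(\mu/\tau,\tau/\mu)\|W\|_{L^\infty}.\end{cases}
\]
Interpolation gives the bound $\tau\min(\mu/\tau,\tau/\mu)^{1/3}\|W\|_{L^{3/2}}$, which we sum over $\mu$.
\end{proof}

We use the rescaled norms $[u]_b=\tau^{(n+1)/b}\|u\|_{L^b(Q)}$. Define
\[
\alpha=\tfrac23,\ \ \|W\|_*=\|W\|_{L^{3/2}(Q)}\ \text{ if }n=2;\qquad
\alpha=1,\ \ \|W\|_*=\|W\|_{L^2H^{(\sigma-1)_+}}\ \text{ if }n\ge3 .
\]
Since $(\sigma-1)_+\le k$, every admissible potential is a limit of smooth functions in this norm.

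\begin{lemma}\label{avg}
If $u$ is regular and $V$ is an admissible potential, possibly zero, then
\[
\Big(\int_B[G_V^\pm(Wu_{\tau,y})]_q^2\,dy\Big)^{1/2}\lesssim\tau^{-\alpha}\|W\|_* .
\]
\end{lemma}

\begin{proof}
Fix $y^0$, and let $A(t):L^2(B')\to L^2(M)$ have the kernel $u_{\tau,y}(t,x')$. By \eqref{reg} with $s=0$ and $s=N$,
\begin{equation}\label{Abound}
\|\Lambda_\tau^NA(t)\|\lesssim\tau^{-n}.
\end{equation}
The norm of $W(t)u_{\tau,y}(t)$ in $L^2(B';H^{\sigma-1})$ equals $\|\Lambda^{\sigma-1}W(t)A(t)\|_{\mathfrak S^2}$. Lemma \ref{schatten} and Minkowski's inequality therefore give
\begin{equation}\label{avgsource}
\|Wu\|_{L^2(B';L^1H^{\sigma-1})}\lesssim\tau^{\sigma-n/2-\alpha}\|W\|_* .
\end{equation}
Now apply \eqref{strV}, recall that $\sigma-n/2=-(n+1)/q$, and integrate in $y^0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{Source terms}

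Fix $p\in\D$. The next lemma extends the choice of geodesics in \cite[Section 5.2]{FO} to open families.

\begin{lemma}\label{geom}
There are non-parallel $\xi^\pm\in\N_p$ and points $p^\pm\in\mho$ on $\gamma_{p,\xi^\pm}$, with $p^-$ before $p$ and $p^+$ after $p$, such that the following holds. Let $O^\pm\subset\mho$ be sufficiently small compact neighbourhoods of $p^\pm$, let $\Sigma^\pm$ be sufficiently narrow open double cones about $\xi^\pm$, and let $B$ be sufficiently small. Then for $y\in\overline B$ and non-parallel $\xi,\eta\in\N_y\cap(\Sigma^+\cup\Sigma^-)$, the geodesics $\gamma_{y,\xi}$ and $\gamma_{y,\eta}$ have no common point other than $y$ in
\[
K=\J_+(O^-)\cap\J_-(O^+)\subset\D .
\]
\end{lemma}

\begin{proof}
We use two facts from \cite[Propositions 10.46 and 10.48]{ON}. A causal curve whose end points are not joined by a time-like curve is an unbroken null geodesic. Such a geodesic has no interior point conjugate to an end point.

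The chronological future of $p$ meets $\mho$ in a non-empty open set. Take a line $\R\times\{x'\}$ that meets this set and misses $p$, and let $p_*^+$ be its earliest point in the closed set $\J_+(p)$. Then $p_*^+\in\mho$, and no time-like curve joins $p$ to $p_*^+$. So a null geodesic $\gamma^+$ joins them. Construct $p_*^-$ and $\gamma^-$ in the same way in the past, using a line that misses the whole geodesic $\gamma^+$. This is possible as $n\ge2$, and it makes the two geodesics non-parallel at $p$. Choose $p^\pm\in\mho$ on $\gamma^\pm$ strictly between $p$ and $p_*^\pm$. The closed segments from $p$ to $p^\pm$ contain no point conjugate to $p$.

Let $K_0=\J_+(p^-)\cap\J_-(p^+)$. If $\gamma^-$ met $K_0$ after $p$, there would be a causal curve from $p$ to $p_*^+$ that starts along $\gamma^-$ and ends along $\gamma^+$. It would be an unbroken geodesic, which is impossible. Similarly $\gamma^+$ does not meet $K_0$ before $p$. Thus $\gamma^\pm\cap K_0$ is the segment from $p$ to $p^\pm$.

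Suppose that the conclusion fails along a shrinking sequence of neighbourhoods. Then there are $y_i\to p$ and null vectors $a_i\ne b_i$ with $\exp_{y_i}a_i=\exp_{y_i}b_i$ in the corresponding sets $K$. Along a subsequence they converge to vectors $a,b$, each tangent to $\gamma^+$ or $\gamma^-$. The causal relation is closed, so $\exp_pa=\exp_pb\in K_0$. Time increases strictly along the broken segment from $p^-$ to $p^+$, and hence $a=b$. But $(y,a')\mapsto(y,\exp_ya')$ is injective near $(p,a)$, since there are no conjugate points. This is a contradiction.
\end{proof}

We cut off the waves as in \cite{FO}. Let $\psi_\pm\in C_c^\infty(\operatorname{int}O^\pm)$ be equal to $1$ near $p^\pm$. Let the smooth function $\zeta_-(t)$ increase from $0$ to $1$ in a short interval about the time of $p^-$, and let $\zeta_+(t)$ decrease from $1$ to $0$ in a short interval about the time of $p^+$. After shrinking $B$ and $\Sigma^\pm$, we may assume the following for all $y\in\overline B$:
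\begin{itemize}
\item $\zeta_\pm=1$ near $y$, and $\Sigma^\pm$ are disjoint and meet $\N_y$;
\item $\psi_\pm=1$ near the part of $\gamma_{y,\xi}$ where $t\in\supp\zeta_\pm'$, for all $\xi\in\N_y\cap\Sigma^\pm$.
\end{itemize}
Put
\[
(\zeta_j,\psi_j,G_j,G_{V,j})=
\begin{cases}(\zeta_+,\psi_+,G^-,G_V^-),&j=0,\\ (\zeta_-,\psi_-,G^+,G_V^+),&j=1,2,3.\end{cases}
\]
For an adapted quadruple $\F$ with focusing waves $w_j$, define
\[
f_j=\psi_j[P,\zeta_j]w_j,\qquad v_j=G_jf_j,\qquad u_j=G_{V,j}f_j .
\]
The sources $f_j$ are supported in $\mho$ and do not depend on $(V,h)$. The families $v_j$ are regular, and $[v_j]_q\lesssim1$ by \eqref{str}. By \eqref{resolv},
\[
u_j=v_j-r_j,\qquad r_j=G_{V,j}(Vv_j).
\]
All four-fold products below are supported in $K$, by Lemma \ref{direct}(i).

We have
\begin{equation}\label{cuterr}
\zeta_jw_j-v_j=G_j\big((1-\psi_j)[P,\zeta_j]w_j\big),
\end{equation}
and this is $O(\tau^{-\infty})$ with all derivatives by Lemma \ref{decay}(i). Lemmas \ref{decay} and \ref{geom} and compactness then give, uniformly in $y\in B$,
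\begin{equation}\label{prod}
v_jv_l(x)=O(\langle\tau|x-y|\rangle^{-\infty}),\qquad x\in K,\quad j\ne l.
\end{equation}

We record two consequences, for each fixed $y\in B$. First,
\begin{equation}\label{A}
\|v_j-\zeta_jw_j\|_{L^\infty L^2}=o(\tau^{-n/2}).
\end{equation}
Second, let $W$ be smooth and put $z_j=\tau G_j(Wv_j)$. Let $\Pi$ be the product $v_0v_1v_2v_3$, or this product with one factor $v_j$ replaced by $z_j$. Regular families are uniformly bounded, so
\begin{equation}\label{B}
\lim_{R\to\infty}\limsup_{\tau\to\infty}\ \tau^{n+1}\int_{|x-y|\ge R/\tau}|\Pi|\dv=0 .
\end{equation}

\subsection{Expansion of the interaction}

Put
\[
\I_\tau(y)=\tau^{n+1}\int_Qh\,u_0u_1u_2u_3\dv,\qquad
\I_\tau^0(y)=\tau^{n+1}\int_Qh\,v_0v_1v_2v_3\dv,
\]
and define
\[
m_0^W=\tfrac i2\sgn(\xi_0)\X^+(\zeta_+W),\qquad
m_j^W=-\tfrac i2\sgn(\xi_0)\X^-(\zeta_-W),\quad j=1,2,3 .
\]

\begin{proposition}\label{expand}
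Let $(V,h)$ be admissible and let $\F$ be adapted. As $\tau\to\infty$,
\[
\I_\tau^0\to\omega h\,\Q^y(\F),\qquad
\tau(\I_\tau^0-\I_\tau)\to\omega h\sum_{j=0}^3\Q_j^y(\F,m_j^V)
\]
in measure with respect to $y\in B$.
\end{proposition}

\begin{proof}
Write
\[
\mathcal T_j(z)=\tau^{n+1}\int_Qh\,z\prod_{l\ne j}v_l\dv,\qquad
T_jW(y)=\omega(y)h(y)\Q_j^y(\F,m_j^W).
\]

\emph{Step 1: smooth functions $W$.} Let $y$ be a Lebesgue point of $h$. The blow-up of $h$ tends to $h(y)$, and by \eqref{blow} and \eqref{A} that of $v_l$ tends to $U_y[F_l]$. Both converge boundedly and in $L^2_{\rm loc}$. With \eqref{B}, this proves the first limit.

Let $W$ be smooth, $z_j=\tau G_j(Wv_j)$, and let $F'$ be a profile. For $j\ge1$, transposition gives
\[
\int(\omega\chi z_j)(y+X/\tau)\overline{F'(X)}\,dX=\tau^n\int_QWv_j\,\overline{G^-F'_{\tau,y}}\dv .
\]
By \eqref{A} we may replace $v_j$ by $\zeta_-(G^+-G^-)(F_j)_{\tau,y}$. The term with $G^+$ tends to zero by \eqref{side}. By Lemma \ref{energy}, the limit is
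\[
-\frac{\omega(y)}{2(2\pi)^n}\int_{\N_y}\X^-(\zeta_-W)\hat F_j\overline{\hat F'}\,d\lambda_y
=\omega(y)\int U_y[F_j,m_j^W]\,\overline{F'}\,dX .
\]
The case $j=0$ is the same, with $G^+F'_{\tau,y}$ and the opposite sign. Profiles are dense in $L^1L^2$, and the blow-up of $z_j$ is bounded in $L^\infty L^2$. It therefore converges weakly to $U_y[F_j,m_j^W]$. Using \eqref{B} again, we obtain
\begin{equation}\label{smoothlim}
\mathcal T_j(\tau G_j(Wv_j))\to T_jW\quad\text{almost everywhere in }B .
\end{equation}

\emph{Step 2: terms with one factor $r_j$.} We claim that
\begin{gather}
\|\mathcal T_j(\tau G_j(Wv_j))\|_{L^1(B)}\lesssim\|W\|_*\quad\text{for all }W,\label{c1}\\
\|\mathcal T_j(\tau(G_j-G_{V,j})(Vv_j))\|_{L^1(B)}\to0 .\label{c2}
\end{gather}
By \eqref{Qbound} and \eqref{liou}, also $\|T_jW\|_{L^1(B)}\lesssim\|W\|_*$. Given the claim, \eqref{smoothlim} thus extends by density to $W=V$, with convergence in measure. Then \eqref{c2} gives $\mathcal T_j(\tau r_j)\to T_jV$ in measure.

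Let $n\ge3$. Then $|\mathcal T_j(z)|\lesssim[z]_4$, so \eqref{c1} follows from Lemma \ref{avg}. For smooth $W$, \eqref{resolv} gives
\[
\tau(G_j-G_{V,j})(Vv_j)=\tau(G_j-G_{V,j})((V-W)v_j)+G_{V,j}(Vz_j).
\]
Apply Lemma \ref{avg} to the regular families $v_j$ and $z_j$. The norm in \eqref{c2} is at most $C\|V-W\|_*+C_W\tau^{-1}$, and \eqref{c2} follows.

Let $n=2$ and fix $y^0$. For a family $z$, let $Z(t):L^2(B')\to L^2(M)$ have the kernel $z_{\tau,y}(t,x')$. If $\mathcal K$ is a non-negative kernel, the singular value expansion of $Z(t)$ shows that
\[
\iint\mathcal K(x',y')|z_{\tau,y}(t,x')|\,dx'dy'\le\|\mathcal K\|_{L^2\to L^2}\|Z(t)\|_{\mathfrak S^1}.
\]
Take $\mathcal K=\tau^3\langle\tau|x-y|\rangle^{-5}$. Its operator norm is $O(\tau\langle\tau(t-y^0)\rangle^{-2})$ by Schur's test. Hence \eqref{prod} gives
\begin{equation}\label{trace}
\int_{B'}|\mathcal T_j(z)|\,dy'\lesssim\sup_t\|Z(t)\|_{\mathfrak S^1}.
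\end{equation}
Let $A(t)$ be the operator associated with $v_j$. The propagators in Duhamel's formula for $G_j$ are bounded from $H^{-1}$ to $L^2$. For $z=G_j(Wv_j)$, \eqref{hs2} and \eqref{Abound} thus give
\[
\|Z(t)\|_{\mathfrak S^1}\lesssim\int_0^T\|\Lambda^{-1}W(s)A(s)\|_{\mathfrak S^1}\,ds\lesssim\tau^{-1}\|W\|_* .
\]
This proves \eqref{c1}.

Next let $z=(G_j-G_{V,j})(Vv_j)=G_j(Vr_j)$, and let $R(t)$ be associated with $r_j$. Since $G_{V,j}$ maps $L^1H^{-1/2}$ to $L^\infty H^{1/2}$, \eqref{avgsource} gives $\|\Lambda^{1/2}R(t)\|_{\mathfrak S^2}\lesssim\tau^{-7/6}$. Therefore
\[
\|Z(t)\|_{\mathfrak S^1}\lesssim\int_0^T\|\Lambda^{-1}V(s)\Lambda^{-1/2}\|_{\mathfrak S^2}\|\Lambda^{1/2}R(s)\|_{\mathfrak S^2}\,ds\lesssim\tau^{-7/6},
\]
and \eqref{c2} follows from \eqref{trace}.

\emph{Step 3: terms with several factors $r_j$.} Given $\epsilon>0$, Lemma \ref{avg} and Chebyshev's inequality show that $[r_j]_q\le C_\epsilon\tau^{-\alpha}$ for all $j$, outside a subset of $B$ that depends on $\tau$ and has measure less than $\epsilon$. Consider $y$ outside this set.

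If $n\ge3$, the terms of $\I_\tau$ with at least two factors $r_j$ are $O(\tau^{-2})$ by H\"older's inequality. If $n=2$, we have
\[
[r_j]_6\lesssim\tau^{-2/3},\qquad[1_Kv_jv_l]_{3/2}\lesssim1\ \ (j\ne l),\qquad[v_j]_2\lesssim\tau^{1/2},\qquad[1]_3\lesssim\tau .
\]
The terms with two, three and four factors $r_j$ are then $O(\tau^{-4/3})$, $O(\tau^{-3/2})$ and $O(\tau^{-5/3})$. In all cases $\tau(\I_\tau^0-\I_\tau)-\sum_j\mathcal T_j(\tau r_j)\to0$ in measure.
\end{proof}

\subsection{Recovery of $h$ and $V$}

Suppose that $L_{V_1,h_1}=L_{V_2,h_2}$. By Lemma \ref{direct}(ii), the two pairs give the same function $\I_\tau$. Fix a countable family of adapted quadruples that approximates every adapted quadruple, with the Fourier transforms converging in $C_c^\infty$. The forms $\Q^y$ and $\Q_j^y$ are continuous under this convergence. The exceptional null sets below can therefore be chosen independently of $\F$.

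Proposition \ref{expand} implies that $\I_\tau\to\omega h\Q^y(\F)$ in measure. So, for almost every $y\in B$, we have $(h_1-h_2)(y)\Q^y(\F)=0$ for all adapted $\F$. By Lemma \ref{res}(i), $h_1=h_2$ almost everywhere in $B$. As $p\in\D$ is arbitrary, this holds in $\D$.

Since $K\subset\D$, the two pairs now give the same $\I_\tau^0$ as well. Put $W=V_1-V_2$. For almost every $y\in B$ with $h_1(y)\ne0$, Proposition \ref{expand} gives
\[
\sum_{j=0}^3\Q_j^y(\F,m_j^W)=0\quad\text{for all adapted }\F.
\]
By \eqref{liou} and Lemma \ref{res}(ii), $\X^+(\zeta_+W)$ vanishes almost everywhere in
\[
\mathcal E=\{(y,\xi):y\in B,\ h_1(y)\ne0,\ \xi\in\N_y\cap\Sigma^+,\ \xi_0<0\}.
\]

The flow preserves $d\lambda_y\,dy$, so we can apply Fubini's theorem along it. On almost every future pointing null bicharacteristic, the function
\[
s\mapsto\X^+(\zeta_+W)(\Phi_s(y,\xi))=\int_s^\infty(\zeta_+W)(\gamma_{y,\xi}(s'))\,ds'
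\]
is absolutely continuous, and vanishes for almost every $s$ with $\Phi_s(y,\xi)\in\mathcal E$. The derivative of an absolutely continuous function vanishes almost everywhere on its zero set. Hence $(\zeta_+W)(y)=0$ for almost every $(y,\xi)\in\mathcal E$. Since $\zeta_+=1$ on $B$, we get $h_1W=0$ almost everywhere in $B$, and thus in $\D$. This proves Theorems \ref{flat} and \ref{main}.\qed

\section{Proof of Theorem \ref{rough}}\label{proofrough}

Let $n=3$ and $\g\in C^{1,1}$. We first identify the parts of the preceding proof that need a new argument.

The energy estimate in \eqref{str} holds for $-1\le s\le2$: differentiate the equation once for $s=2$, use duality for $s=-1$, and interpolate. The Strichartz estimate \eqref{str2}, with $q_0=4$, holds by the theorems of Smith \cite{Sm} and Tataru \cite{Ta}. The constants are uniform for uniformly hyperbolic metrics in a bounded subset of $C^{1,1}$. Thus Lemma \ref{direct} holds.

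The families $G^\pm F_{\tau,y}$ and $v_j$ satisfy \eqref{reg} for $-1\le s\le2$, and $z_j$ satisfies it for $0\le s\le2$. As $N=2$, these ranges suffice for \eqref{blow}, Lemmas \ref{energy} and \ref{avg}, and the proof of Proposition \ref{expand}. They also give $[v_j]_4+[w_j]_4+[z_j]_4\lesssim1$.

The causality theory used in Lemma \ref{geom}, apart from the assertion about conjugate points, is valid for $C^{1,1}$ metrics \cite{KSSV,Mi}. Without that assertion, the proof still gives the conclusion for $\xi\in\Sigma^+$ and $\eta\in\Sigma^-$. Indeed, in this case $a=b=0$, and short geodesics that leave a point in uniformly separated directions do not meet again.

We lose Lemma \ref{decay} and \eqref{prod}. For $n=3$ they were used only to derive \eqref{A} and \eqref{B}. It remains to prove these two statements for a fixed $y\in B$.

\subsection{Decay near the focus}

We commute the equation with the Lorentz vector fields of the frozen metric, in the spirit of Klainerman's vector field method.

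\begin{lemma}\label{near}
Let $F$ be a profile. Let $\phi\in C_c^\infty(\{|X|<4\})$ vanish near the union of the lines $\R\xi^\sharp$, $\xi\in\supp\hat F$, where the index is raised by $\g(y)$. There is $\delta_0>0$ such that, for $\tau^{-1}\le\rho\le\delta_0$,
\[
\big[\phi((x-y)/\rho)\,G^\pm F_{\tau,y}\big]_4^2\lesssim\varepsilon:=\rho+(\tau\rho)^{-1}.
\]
\end{lemma}

\begin{proof}
We treat $G^+$. Use the variables $X=(x-y)/\rho$, and put $\kappa=\tau\rho$. Let $\theta$ be a cut-off supported in the unit ball and equal to $1$ near $0$. By \eqref{str2}, multiplying the source by $\theta(X)$ causes an error $O(\kappa^{-\infty})$ in $[\,\cdot\,]_4$. It therefore suffices to prove $\|\phi u\|_{L^4}\lesssim\varepsilon^{1/2}\kappa^{-1}$ for the retarded solution of
\[
\tilde Pu=\tilde F:=\theta(X)\kappa^2F(\kappa X),
\]
where $\tilde P$ is the wave operator of $\g(y+\rho X)$.

For $X^0\le6$, the solution is supported in a fixed bounded set. On this set the metrics are bounded in $C^{1,1}$, and the coefficients of $\tilde P-P_y$ are $O(\rho)$ in $W^{1,\infty}$. The energy estimates and the equation give
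\[
\|u\|_{E^0}\lesssim\kappa^{-3/2},\qquad\|\p^ju\|_{L^\infty L^2}\lesssim\kappa^{j-3/2},\quad j=1,2.
\]
The first bound uses $L^{6/5}\subset H^{-1}$.

Lower indices with $\g(y)$, and let $\Omega=X_j\p_l-X_l\p_j$. This field commutes with $P_y$. In $L^1L^2$ we have $\Omega\tilde F=O(\kappa^{-1/2})$ and $[\tilde P,\Omega]u=O(\rho\kappa^{1/2})$. Hence, for $X^0\le5$,
\[
\|\p\Omega u\|_{L^\infty L^2}\lesssim\varepsilon\kappa^{1/2}.
\]

Take $\psi\in C_c^\infty$ equal to $1$ on $\supp\hat F$ and supported close to it. Let $\Psi$ be convolution with $\theta(X)\kappa^4\check\psi(\kappa X)$. Its kernel differs from that of $\psi(D/\kappa)$ by $O(\kappa^{-\infty})$ in $L^1$, so $(1-\Psi)\tilde F=O(\kappa^{-\infty})$ in $L^1L^2$. The commutator of $\Psi$ with each coefficient of $\tilde P$ is $O(\rho/\kappa)$. Thus $[\tilde P,\Psi]u=O(\rho\kappa^{-1/2})$ in $L^1L^2$ and, for $X^0\le5$,
\[
\|\p(1-\Psi)u\|_{L^\infty L^2}\lesssim\varepsilon\kappa^{-1/2}.
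\]

The function $u'=\kappa^{1/2}\p u$ is bounded in $L^2$, and we have shown that $\kappa^{-1}\Omega u'$ and $(1-\Psi)u'$ are $O(\varepsilon)$. Let $\tilde\phi$ be a cut-off equal to $1$ on $\supp\phi$ and supported close to it. The symbols $X_j\xi_l-X_l\xi_j$ have no common zero on $\supp\tilde\phi\times\supp\psi$. So $\tilde\phi(X)\psi(\xi)$ is a combination of them with coefficients in $C_c^\infty$, and the semiclassical symbol calculus gives $\tilde\phi\Psi u'=O(\varepsilon)$ in $L^2$. Therefore $\|\tilde\phi\,\p u\|_{L^2}\lesssim\varepsilon\kappa^{-1/2}$.

It follows that $\tilde P(\phi u)=\phi\tilde F+[\tilde P,\phi]u$ is $O(\varepsilon\kappa^{-1/2})$ in $L^1L^2$ and $O(\kappa^{-3/2})$ in $L^1H^{-1}$. By interpolation it is $O(\varepsilon^{1/2}\kappa^{-1})$ in $L^1H^{-1/2}$. Now apply \eqref{str2}.
\end{proof}

\subsection{Localization of the interaction}

Let $\tilde\Gamma_j$ be the union of the bicharacteristics through $(y,\xi)$ with $\xi\in\N_y\cap\supp\hat F_j$. Over $Q$ this set is closed and invariant under the flow, and it projects onto $\Gamma_y(F_j)$. By \eqref{mu}, it carries every semiclassical measure of $\tau^{3/2}w_j$. Together with the bound on second derivatives, this shows that
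\[
\tau^{3/2}w_j\to0,\qquad\tau^{1/2}\p w_j\to0\qquad\text{in }L^2_{\rm loc}(Q\setminus\Gamma_y(F_j)).
\]
The source in \eqref{cuterr} is therefore $o(\tau^{-1/2})$ in $L^1L^2$. By \eqref{reg} it is $O(\tau^{-5/2})$ in $L^1H^{-2}$. Interpolation and the energy and Strichartz estimates give \eqref{A}, and also
\begin{equation}\label{A4}
[v_j-\zeta_jw_j]_4\to0 .
\end{equation}

Next let $z$ be $v_j$ or $z_j$, and let $\phi$ be smooth with compact support in $\operatorname{int}Q\setminus\Gamma_y(F_j)$. We claim that
\begin{equation}\label{far}
[\phi z]_4\to0 .
\end{equation}
The family $\tau^{1/2}Pz$ is bounded in $L^2$, and its semiclassical measures are carried by $\tilde\Gamma_j$. Let $\mu$ be a semiclassical measure of $\tau^{3/2}z$. It is carried by $\{\wp=0\}$ and vanishes near $t=0$ or near $t=T$. The identity \eqref{comm}, applied to $u=\tau^{3/2}z$, shows that $\mu$ is invariant under the flow outside $\tilde\Gamma_j$. Hence $\mu$ is carried by $\tilde\Gamma_j\cup\{\xi=0\}$, and so $\tau^{1/2}\p z\to0$ in $L^2(\supp\phi)$.

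Consequently $P(\phi z)$ is $o(\tau^{-1/2})$ in $L^1L^2$. It is also $O(\tau^{-3/2})$ in $L^1H^{-1}$, and thus $o(\tau^{-1})$ in $L^1H^{-1/2}$. This gives \eqref{far}.

We can now prove \eqref{B}. Let $\delta>0$ be small. No point of the compact set $K\cap\{|x-y|\ge\delta\}$ lies in both $\Gamma_y(F_0)$ and $\Gamma_y(F_1)$. By a partition of unity, \eqref{far} and H\"older's inequality, the contribution of this set to \eqref{B} tends to zero as $\tau\to\infty$.

In the remaining region, choose two factors $v_j,v_l$ of $\Pi$. By \eqref{A4} we may replace them by $w_j,w_l$. Since $\F$ is adapted, the annulus $\{1\le|X|\le2\}$ is covered by two sets $\{\phi_j=1\}$ and $\{\phi_l=1\}$, where $\phi_j$ and $\phi_l$ satisfy the hypothesis of Lemma \ref{near} for $F_j$ and $F_l$. Summing over dyadic $\rho$ between $R/\tau$ and $\delta$ gives
\[
\tau^4\int_{R/\tau\le|x-y|\le\delta}|w_jw_l|^2\dv\lesssim\sum_\rho\big(\rho+(\tau\rho)^{-1}\big)\lesssim\delta+R^{-1}.
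\]
The other two factors are bounded in $[\,\cdot\,]_4$, so the upper limit in \eqref{B} is $O((\delta+R^{-1})^{1/2})$. Letting $R\to\infty$ and $\delta\to0$ proves \eqref{B}, and with it Theorem \ref{rough}.\qed

\end{document}
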